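# Stable Domain Structures of Parametrically Driven Waves: Three Wave Numbers and Two-Dimensional Patchworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waves with a non-monotonic dispersion relation can resonate with a parametric drive at three wave numbers. Patterns with domains of two wave numbers are known from simulations and experiments. We prove that the coupled Ginzburg-Landau equations for such waves have asymptotically stable attractors made of domain structures. The result holds near onset and near the inflection point of the dispersion relation, for arbitrary nonlinear coefficients that give a supercritical onset. Over more than 90% of the frequency range with three resonances there are stable structures containing all three wave numbers, and arbitrarily many of them coexist in long systems. In anisotropic two-dimensional systems we obtain stable patchworks of three wave vectors that differ in orientation and magnitude.

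## I. Introduction

A one-dimensional pattern need not relax to a uniform wave number. If the stable band is split, conservation of the total phase can sustain domains with different wave numbers [2,3]. Raitt and Riecke [1] pointed out that this should happen for parametrically driven waves with a non-monotonic dispersion relation, such as surface waves on a ferrofluid. From coupled Ginzburg-Landau equations they obtained a phase-diffusion coefficient with up to three stable sub-bands. In simulations they found stable structures with two wave numbers. Mahr and Rehberg later observed such structures in an annular channel [4].

Further theory has concentrated on a single fourth-order equation for two competing wave numbers. Locking, coarsening and snaking of its domain walls have been studied by asymptotic and numerical methods [5–7]. To our knowledge three questions have remained open.

- Can the stability of a domain structure be proved for the coupled equations, which are not of gradient type?
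- Can all three resonant wave numbers coexist stably? Phase conservation and the system length fix only two domain sizes, so a third domain needs another mechanism.
- Can a two-dimensional patchwork be stable if its wave vectors differ in both orientation and magnitude? This was asked in [1], prompted by [8,9].

We answer all three affirmatively, in an asymptotic regime that contains an open set of coefficients.

Several of the tools are borrowed. Locking by oscillatory tails goes back to [10]. Minimizing in homotopy classes around a saddle-focus is due to Kalies, Kwapisz and VanderVorst [11]. Obtaining local minimizers from a limiting energy and from winding numbers follows [12,13], and the treatment of attractors follows [14,15]. The proofs below do not rely on the theorems of these papers.

Section II introduces the equations. Section III reduces nonlinear stability to the existence of a barrier in a phase energy. Such barriers are constructed in Sec. IV for three wave numbers and in Sec. V for patchworks.

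## II. The Model

The amplitudes of the counter-propagating waves obey

$$
\begin{aligned}
\partial_tA&=RA+bB+\big(c|A|^2+(n-c)|B|^2\big)A,\\
\partial_tB&=R^*B+bA+\big(c^*|B|^2+(n^*-c^*)|A|^2\big)B .
\end{aligned}\tag{1}
$$

Here $b$ is the forcing and $R$ is a polynomial in $-i\nabla$. In one dimension $R(Q)=a-ivQ-dQ^2-ifQ^3$ with $f$ real. The second equation is the mirror image of the first, as required for the neutral curve $b^2=|R|^2$ of [1]; this corrects misprints in the preprint of [1]. Subscripts $r$ and $i$ denote real and imaginary parts. The complex coefficients $c$ and $n$ are arbitrary, apart from $n_r<0$.

We take the damping to be $1/2$ to leading order, rescale the wave number as $Q=\eta k$, and write

$$
R=-\tfrac12+i\epsilon P(k)-\epsilon^2\Gamma(k),\qquad b=\tfrac12+\epsilon^2\Sigma ,\tag{2}
$$

with real polynomials $P$ and $\Gamma$. The neutral curve is then $\Sigma=W(k)+O(\epsilon^2)$, where

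$$W=P^2+\Gamma .$$

We consider two cases, with space dimension $D=1$ and $D=2$.

**Case I ($D=1$).** With the carrier wave number at the inflection point, $d_i=0$, and the dispersion relation is non-monotonic if $v_rf<0$. Choose $\eta^2=-v_r/f$, $\epsilon=v_r\eta>0$ and $s=-a_i/\epsilon$. For uniform damping this gives

$$
P=k^3-k-s,\qquad \Gamma=0 .
$$

Small $\epsilon$ means that the dispersion relation is only weakly non-monotonic. We assume $|s|<2/(3\sqrt3)$, so that $P$ has three zeros $q_1<q_2<q_3$. A weak dependence of the damping on the wave number is admitted below.

**Case II ($D=2$).** Here $P$ is a cubic polynomial in $k=(k_x,k_y)$ whose $k_x^3$ coefficient is 1, and $\Gamma$ is quadratic with positive definite quadratic part. We assume that $W\ge0$ and that $W$ has exactly three zeros, which are not collinear. An example is given in Sec. V.

In both cases $Z=\{K_1,K_2,K_3\}$ denotes the zero set of $W$. In case I, $K_j=q_j$. We use periodic boundary conditions with period $L$ in each scaled coordinate.

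Put $A=\alpha(U+iV)$ and $B=\alpha(U-iV)$, with complex $U,V$ and $\alpha=\epsilon(\Sigma/|n_r|)^{1/2}$. In the slow time $\epsilon^2t$, again called $t$, the equations for $w=(U,V)$ are exactly

$$
\partial_tw=(M_\epsilon-\Gamma)w+F(w),\qquad
M_\epsilon=\begin{pmatrix}0&-P/\epsilon\\ P/\epsilon&-1/\epsilon^2\end{pmatrix}.\tag{3}
$$

The map $F$ is a cubic polynomial in $w,w^*$ that does not depend on $\epsilon$. The first component of $F(U,0)$ is $\Sigma(1-|U|^2)U$. The formal limit $\epsilon\to0$ is

$$
\partial_tU=-WU+\Sigma(1-|U|^2)U .\tag{4}
$$

It is the gradient flow of

$$
E_\Sigma(U)=E_0(U)+\frac\Sigma2\int(1-|U|^2)^2,\qquad E_0(U)=L^D\sum_kW(k)|\hat U_k|^2 .
$$

We call the restriction of $E_0$ to $|U|\equiv1$ the phase energy.

The phase space is the Banach algebra $X$ with norm $\sum_k(1+|k|)^\beta|\hat U_k|$. We take $\beta=2$ in case I and $\beta=0$ in case II, so that $X$ embeds in $C^2$ and $C^0$, respectively.

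**Definition.** There is a *stable structure with property $\mathcal P$* if, for every $\delta>0$ and every sufficiently large $\Sigma$, there is an $\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$.

1. Equation (3) has a compact invariant set that uniformly attracts an open neighborhood $\mathcal N\subset X^2$ of itself.
2. For every solution starting in $\mathcal N$ and all $t\ge0$, both $A/\alpha$ and $B/\alpha$ have property $\mathcal P$. They lie within $\delta$, in $X$, of a common function of modulus one.
3. Both statements remain true if the coefficients of the cubic $P$ and the quadratic $\Gamma$ are changed by less than $\epsilon_0$, provided $\min\Gamma$ drops by at most 1.

In case I the last condition allows an open set of small $d_i$, $v_i$ and $d_r>0$.

## III. Nonlinear Stability and Phase Energy

**Proposition.** *Let $O\subset X$ be open and let $e$ be a number such that*

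*(i) some $U\in O$ with $|U|\equiv1$ has $E_0(U)<e$;*

*(ii) no $U\in\partial O$ with $|U|\equiv1$ has $E_0(U)\le e$.*

*Then $\mathcal S=\{U\in O:|U|\equiv1,\ E_0(U)\le e\}$ is compact in $X$. If all functions in a neighborhood of $\mathcal S$ have property $\mathcal P$, there is a stable structure with property $\mathcal P$. Its solutions can be confined to within $\delta$ of a set of stationary solutions of (4).*

### A. The limiting flow

Let $Y$ be the space with squared norm $\sum(1+W)|\hat U_k|^2$. By the Cauchy-Schwarz inequality, $Y$ embeds compactly in $X$ provided

$$
\sum_k\frac{(1+|k|)^{2\beta}}{1+W(k)}<\infty .\tag{5}
$$

In case I this is clear, since $W\sim k^6$. In case II, $1+W$ is bounded below by a multiple of $P^2+1+|k|^2$. For fixed $k_y$, the set $|P|\le\tau$ is covered by three intervals of length $2\tau^{1/3}$. It therefore contains $O(\tau^{1/3})$ lattice points for $\tau\ge1$. Summing over $\tau=2^j(1+k_y^2)^{1/2}$ bounds the sum over $k_x$ by $C(1+k_y^2)^{-5/6}$, and (5) follows.

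The sets $\{U\in\overline O:E_\Sigma(U)\le e\}$ are bounded in $Y$ and closed in $X$, hence compact in $X$. They decrease as $\Sigma$ grows, and by (ii) their intersection is $\mathcal S$. For large $\Sigma$ they therefore lie in $O$ and in any prescribed neighborhood of $\mathcal S$. Fix such a $\Sigma$. By (i) the minimum of $E_\Sigma$ on this set is below $e$, so the minimizers are stationary solutions of (4).

The critical values of $E_\Sigma$ on $Y$ form a null set. Indeed, the Hessian is an isomorphism plus a compact operator. Near each critical point, Lyapunov-Schmidt reduction thus identifies the critical values with those of a smooth function of finitely many variables. Sard's theorem applies, and countably many such neighborhoods suffice.

Choose a regular value $e'<e$ slightly above the minimum. Then

$$
\mathcal K=\{U\in O:E_\Sigma(U)\le e'\}
$$

is compact and as close as we wish to the set of minimizers.

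Let $\Phi_t$ be the flow of (4). Solutions are smooth for $t>0$ and satisfy $dE_\Sigma/dt=-2\int|\partial_tU|^2$. Hence $\mathcal K$ is positively invariant. Since $e'$ is regular, $E_\Sigma<e'$ on $\Phi_1(\mathcal K)$.

We also have $\|e^{-tW}\|_{X\to Y}\le Ct^{-1/2}$ for $t\le1$, so $\Phi_1$ is continuous from $X$ to $Y$ near $\mathcal K$. By compactness, for all small $\rho>0$,

$$
\operatorname{dist}_X(U,\mathcal K)\le\rho\quad\Longrightarrow\quad\Phi_1U\in\mathcal K .\tag{6}
$$

### B. The coupled equations

In this subsection $o(1)$ refers to $\epsilon\to0$, with any perturbation of $P$ and $\Gamma$ also tending to zero. Let $G_\epsilon(t)=e^{t(M_\epsilon-\Gamma)}$ and $G_0(t)=\operatorname{diag}(e^{-tW},0)$.

For a single Fourier mode put

$$
\mu=\frac{P^2}{1+\epsilon^2P^2},\qquad \zeta=\frac{\epsilon P}{1+\epsilon^2P^2},\qquad \mathcal H=u_1^2+u_2^2-\zeta u_1u_2 .
$$

Then $|\zeta|\le1/2$ and $\zeta^2/\epsilon^2\le\mu\le\epsilon^{-2}$. Along real solutions of $\dot u=M_\epsilon u$,

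$$
\dot{\mathcal H}=-\mu u_1^2-(2\epsilon^{-2}-\mu)u_2^2+\epsilon^{-2}\zeta u_1u_2\le-\tfrac\mu2|u|^2\le-\tfrac{2\mu}5\mathcal H .
$$

Consequently

$$
|G_\epsilon(t,k)|\le2e^{-t(\Gamma+\mu/5)} .\tag{7}
$$

The rate $\Gamma+\mu/5$ is bounded below. It exceeds any given number once $|k|$ is large and $\epsilon$ is small.

For fixed $k$, the eigenvalues of $M_\epsilon$ are $-P^2+O(\epsilon^2)$ and $-\epsilon^{-2}+O(1)$. The eigenvectors are $(1,O(\epsilon))$ and $(O(\epsilon),1)$. Together with (7), this gives three facts for $0<t\le1$:

- $G_\epsilon(t)$ is uniformly bounded on $X^2$;
- $\|G_\epsilon(t)-G_0(t)\|\to0$ for each $t$;
- $(G_\epsilon-G_0)(t)(U,0)\to0$ uniformly in $t$ and in $U\in\mathcal K$.

Let $\mathcal N$ be the open $\rho$-neighborhood of $\mathcal K\times\{0\}$. Cut off $F$ outside a large ball, so that it is bounded and Lipschitz. For $w_0=(U_0,V_0)\in\mathcal N$, compare the solution $w$ of (3) with $(\Phi_tU_0,0)$. The two satisfy the same Duhamel formula, with $G_\epsilon$ and $G_0$ respectively.

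By dominated convergence, $\int_0^1\|G_\epsilon-G_0\|dt\to0$. Gronwall's inequality then gives, uniformly for $w_0\in\mathcal N$ and $0<t\le1$,

$$
\|w(t)-(\Phi_tU_0,0)\|\le\|(G_\epsilon-G_0)(t)w_0\|+o(1).
$$

The right side is at most $C\rho+o(1)$ on the whole interval, and it is $o(1)$ at $t=1$.

By (6), for small $\epsilon$ the time-one map $\Psi$ of (3) sends $\mathcal N$ into the $\rho/2$-neighborhood of $\mathcal K\times\{0\}$. At intermediate times the solution stays within $C'\rho+o(1)$ of that set, so the cut-off is never reached. Iteration gives these bounds for all $t\ge0$. Choosing $\rho$ small proves item 2 of the definition and the last assertion of the Proposition.

It remains to find the attractor. Choose $k_0$ large and $\epsilon$ small. By (7) and Duhamel's formula, the modes $|k|>k_0$ of $\Psi w_0-\Psi w_0'$ have norm at most $\frac12\|w_0-w_0'\|$. The remaining modes range over a bounded finite-dimensional set. Thus $\Psi$ at least halves the Kuratowski measure of non-compactness.

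The nested closed sets $\overline{\Psi^j(\mathcal N)}$ therefore converge to a nonempty compact invariant subset of $\mathcal N$. The union of its images under the flow for $0\le t\le1$ is invariant and uniformly attracts a neighborhood of itself. That neighborhood can be taken to flow into $\mathcal N$ within unit time, so it obeys the same bounds. All estimates included the perturbations in item 3. ∎

## IV. Locking of Three Wave Numbers

We turn to case I. For a nonvanishing pattern $U$, the local wave number is $q=\operatorname{Im}(U'/U)$. The winding number is $N=\frac1{2\pi}\int q\,dx$.

**Theorem 1.** *Let*

$$
0<|s|<\frac{34}{21\sqrt{21}} .\tag{8}
$$

*Fix $\delta>0$, $\ell>0$ and a compact interval $\mathcal I\subset(q_1,q_3)$. There are infinitely many integers $m$ for which the following holds. For all large $L$ and all $N$ with $2\pi N/L\in\mathcal I$, there is a stable structure with winding number $N$ in which*

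*(a) for each $j=1,2,3$, $|q-q_j|<\delta$ on some interval of length $\ell$;*

*(b) $q$ crosses the value $q_2$ exactly $m$ times;*

*(c) $q$ is within $\delta$ of $q_1$ or $q_3$, except on a set whose length is bounded independently of $L$.*

By (a) and (c), the middle domain is locked: it can neither collapse nor spread. By (b), different $m$ give different attractors, so any prescribed number of them coexist for suitable $L,\Sigma,\epsilon$.

Since $s=q_2^3-q_2$, condition (8) is equivalent to $0<q_2^2<4/21$. It covers about 92% of the range $|s|<2/(3\sqrt3)$.

### A. Wall energies

For $U=e^{i\phi}$ and $q=\phi'$ one has $P(-i\partial_x)U=(P(q)-q''-3iqq')U$. The phase energy is therefore

$$
J[q]=\int\Big[(P(q)-q'')^2+9q^2q'^2\Big]dx .\tag{9}
$$

We write $J_I$ for the integral over an interval $I$. We follow the plane curve $z(x)=(q,q')$ and call the points $z_j=(q_j,0)$ the wells.

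**Lemma 1.** *On a unit interval $I$, a bound on $J_I$ gives a bound on $q$ in $H^2(I)$. For each $r>0$ there is a $c(r)>0$ such that $J_I<c(r)$ keeps $z$ within $r$ of a single well throughout $I$.*

*Proof.* The second term in (9) bounds the variation of $q^2$. So if $\max|q|$ is large, $q$ has one sign and is comparable to its maximum on all of $I$. Integrating $P(q)-q''$ against a fixed bump function then gives $\max|q|^3\le C(1+\max|q|)$. Hence $q$ is bounded, and the first term in (9) bounds $q''$ in $L^2$.

The functional $J_I$ is weakly lower semicontinuous on $H^2(I)$, and it vanishes only for $q\equiv q_j$. The second claim follows from the compact embedding of $H^2(I)$ in $C^1(I)$. ∎

Let $\Delta(y,y')$ be the infimum of $J$ over all $H^2$ paths, of any finite length, for which $z$ runs from $y$ to $y'$. Paths can be joined wherever their values of $z$ agree, so $\Delta$ obeys the triangle inequality. Cubic interpolation on a unit interval shows that $\Delta(y,z_j)$ and $\Delta(z_j,y)$ are at most $C_0|y-z_j|^2$ for $y$ near $z_j$.

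The wall energies $\sigma_{ij}=\Delta(z_i,z_j)$ are symmetric in $i,j$, by the reflection $x\to-x$. Put

$$\sigma=\sigma_{12}+\sigma_{23}+\sigma_{13}.$$

Suppose a closed curve comes within a small distance $r$ of all three wells. Cutting it at those three points gives the barrier estimate

$$
J\ge\sigma-6C_0r^2 .\tag{10}
$$

**Lemma 2.** *Take a minimizing sequence for $\sigma_{i2}$, $i\in\{1,3\}$, extended by constants and translated arbitrarily. A subsequence converges in $C^1_{\rm loc}$ to a solution of*

$$
(P(q)-q'')''=P'(q)\,(P(q)-q'')-9(q^2q''+qq'^2),\tag{11}
$$

*and for every $x$ this solution satisfies*

$$
\Delta(z_i,z(x))+J_{[x,\infty)}[q]\le\sigma_{i2}.\tag{12}
$$

*Proof.* Lemma 1 gives a subsequence $q^{(p)}$ that converges weakly in $H^2_{\rm loc}$, and hence in $C^1_{\rm loc}$, to some $q$.

Let $\tilde q$ have the same end values of $z$ as $q$ on a bounded interval $I$. After adding cubics that tend to zero, $\tilde q$ can be pasted into $q^{(p)}$. As the sequence is minimizing,

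$$J_I[q]\le\liminf J_I[q^{(p)}]\le J_I[\tilde q].$$

So $q$ solves the Euler-Lagrange equation, which is (11).

Next follow $q^{(p)}$ up to $x-1$, and then follow $q$ up to $x$, corrected by a cubic that tends to zero. This gives

$$\Delta(z_i,z(x))\le J_{(-\infty,x-1]}[q^{(p)}]+J_{[x-1,x]}[q]+o(1).$$

Lower semicontinuity on $[x-1,\infty)$ now yields (12). ∎

### B. Closed curves below the barrier

**Lemma 3.** *Under (8) there are closed curves through $z_1$ and $z_3$ with $J<\sigma$ that cross $q=q_2$ an arbitrarily large finite number of times.*

*Proof.* Apply Lemma 2 with $i=1$. Translate each path so that $x=0$ is the last point at which $z$ is at a fixed small distance from $z_2$. The limit $q^+$ is nonconstant, stays near $z_2$ for $x\ge0$, and has finite energy.

By Lemma 1, $z^+\to z_2$ as $x\to\infty$. By (9), $q^{+\prime\prime}\to0$ in $L^2$ on unit intervals. Equation (11) is linear in $q''$ apart from the term $q''''$, so $q^+\to q_2$ together with three derivatives.

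Linearizing (11) in $u=q-q_2$ gives $(\partial_x^2+1-3q_2^2)^2u=9q_2^2u''$. The exponents are $\pm\lambda_r\pm i\lambda_i$, with

$$
\lambda_r=\tfrac32|q_2|,\qquad \lambda_i=\tfrac12\sqrt{4-21q_2^2}.
$$

By (8) both are positive. The stable manifold theorem gives

$$q^+-q_2=C_+e^{-\lambda_rx}\cos(\lambda_ix+\theta_+)+o(e^{-\lambda_rx}),\qquad C_+\ne0,$$

with the corresponding expansions for the derivatives. In particular $uu''-u'^2\sim-C_+^2\lambda_i^2e^{-2\lambda_rx}$, so the polar angle $\vartheta$ of $z^+-z_2$ eventually decreases strictly to $-\infty$. The tail is thus a polar graph $\rho_+(\vartheta)>0$, $\vartheta\le\vartheta_+$, with $\rho_+\to0$ as $\vartheta\to-\infty$.

The same construction for $i=3$, reflected in $x$, gives a solution $q^-$ that leaves $z_2$ at $x=-\infty$ and satisfies

$$
J_{(-\infty,0]}[q^-]+\Delta(z^-(0),z_3)\le\sigma_{23}.
$$

Its tail is a polar graph $\rho_-(\vartheta)>0$, $\vartheta\ge\vartheta_-$, with $\rho_-\to0$ as $\vartheta\to+\infty$.

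For a large integer $M$, the function $\rho_+(\vartheta)-\rho_-(\vartheta+2\pi M)$ is positive at $\vartheta_+$ and negative at $\vartheta_--2\pi M$. At a zero the two spirals meet, so $z^+(x_+)=z^-(x_-)$. There one of the two angles has modulus at least $\pi M$. The common radius therefore tends to zero as $M\to\infty$, and $x_\pm\to\pm\infty$.

Form a closed curve from five pieces:

1. a nearly optimal path from $z_1$ to $z^+(0)$;
2. $q^+$ on $[0,x_+]$;
3. $q^-$ on $[x_-,0]$;
4. a nearly optimal path from $z^-(0)$ to $z_3$;
5. a nearly optimal path from $z_3$ to $z_1$.

By (12) and its counterpart for $q^-$, the energy is at most $\sigma-J_{[x_+,\infty)}[q^+]$, up to an arbitrarily small error. The omitted tail has positive energy, so we can achieve $J<\sigma$.

By (10) with $r=0$, this curve avoids $z_2$. All zeros of $q-q_2$ are therefore simple and finite in number. Their number tends to infinity with $x_+$. ∎

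### C. Proof of Theorem 1

Take a curve from Lemma 3, with $m$ crossings and $J=\sigma-3g$, $g>0$. Put $e=\sigma-2g$. Choose $r<\min(1/m,\delta/2)$ with $6C_0r^2<g$. Take $r$ also small compared with the distances between the wells and with the distance from $\mathcal I$ to $q_1$ and $q_3$.

Let $O$ consist of those $U\in X$ with $|U|>1/2$ and winding number $N$ whose curve $z$

- comes closer than $r$ to both $z_1$ and $z_3$,
- avoids $z_2$, and
- crosses $q=q_2$ exactly $m$ times.

The number of crossings is locally constant among curves that avoid $z_2$, so $O$ is open.

*Condition (i).* Insert into the chosen curve stretches $q\equiv q_1$ and $q\equiv q_3$. They cost no energy and add no crossings. For large $L$ their two lengths can be chosen to give total length $L$ and $\int q=2\pi N$. The resulting pattern lies in $O$ and has $J<e$.

*Condition (ii).* Let $U\in\overline O$ have $|U|\equiv1$ and $J\le e$. Its winding number is $N$, and $z$ comes within $r$ of $z_1$ and of $z_3$. By (10), $z$ stays farther than $r$ from $z_2$. In particular it has $m$ crossings.

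Divide the ring into unit intervals and a remainder. By Lemma 1, $q$ is bounded independently of $L$, and on all but $\sigma/c(r/2)+1$ of the intervals $z$ is within $r/2$ of $z_1$ or $z_3$. The mean of $q$ lies in $\mathcal I$, so for large $L$ each of the two wells accounts for a fraction of the intervals that is bounded below. Hence $U\in O$, which proves (ii).

The intervals near $z_1$ or $z_3$ form a bounded number of runs, and each run belongs to a single well. This proves (c), and (a) for $j=1,3$, on $\mathcal S$ with $\delta/2$ in place of $\delta$.

*The middle domain.* We claim that for large $m$, independently of $L$ and $N$, every member of $\mathcal S$ has $|q-q_2|<\delta/2$ on an interval of length $\ell$. Suppose not, and take counterexamples $q^{(p)}$ with $m\to\infty$, and hence $r\to0$.

These curves must approach $z_2$. If along a subsequence they stayed a distance $r'>0$ away, Lemma 1 would confine the crossings to a bounded number of unit intervals. Between successive crossings $q'$ changes by at least $2r'$, while $\int|q''|$ is bounded on each unit interval. Then $m$ would be bounded.

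After translation we may thus assume $z^{(p)}(0)\to z_2$. Each curve now splits into three arcs whose endpoints converge to the three wells. Each arc has energy at least the corresponding $\sigma_{ij}-o(1)$, and the total is at most $\sigma$. Along a subsequence, the arc ending at $x=0$ therefore has energy $\sigma_{i2}+o(1)$ for a fixed $i\in\{1,3\}$.

Complete this arc by cubic interpolation at both ends and extend it by constants. The result is a minimizing sequence for $\sigma_{i2}$. By Lemma 2 a subsequence converges locally uniformly to a solution of (11), which equals $q_2$ for $x\ge0$. By uniqueness for (11), the solution equals $q_2$ everywhere.

The starting points of the arcs, which are close to $z_i$, must then recede to $-\infty$. So $q^{(p)}\to q_2$ uniformly on $[-\ell,0]$, a contradiction.

Properties (a)–(c) now hold on $\mathcal S$ with $\delta/2$, and hence on a neighborhood of $\mathcal S$ with $\delta$. The Proposition completes the proof. ∎

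## V. Patchworks

We first show that case II occurs in a system with axial symmetry $k_y\to-k_y$. Put $H=7k_x^2+(k_x-1)^3$ and

$$
P=k_y^2+H-49,\qquad \Gamma=98k_y^2+49(3k_x+1)^2-2548 .
$$

The constant in $\Gamma$ only shifts the damping by $O(\epsilon^2)$. Expanding gives

$$
W=(k_y^2+H)^2+49k_x^2(1-2k_x).
$$

For $k_x<1/2$ both terms are nonnegative, and they vanish together only at $(0,\pm1)$. For $k_x\ge1/2$ we have $H>0$, so

$$
W\ge H^2+49k_x^2(1-2k_x)=(k_x-1)^2\big[7k_x^2(2k_x+5)+(k_x-1)^4\big],
$$

and $W$ vanishes only at $(1,0)$. Thus $Z=\{(1,0),(0,1),(0,-1)\}$. Adding the carrier wave vector $(q_0,0)$ gives one normal and two oblique waves. The oblique ones differ from the normal one in both direction and wavelength.

For a nonvanishing pattern $U=|U|e^{i\phi}$, define the coarse-grained wave vector

$$
\kappa(x)=\int_{[0,1]^D}\nabla\phi(x+y)\,dy .
$$

It involves only the values of $\phi$ on the boundary of the cube, so it depends continuously on $U\in C^0$. Its spatial mean is $\bar k=2\pi N/L$, where $N\in\mathbb Z^D$ is the vector of winding numbers.

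**Theorem 2.** *Consider case I or case II. Fix a small $\delta>0$ and a compact subset $\mathcal I$ of the interior of the convex hull of $Z$. For all large $L$ and all $N$ with $\bar k\in\mathcal I$, there is a stable structure with winding numbers $N$ and the following property.*

*There are disjoint sets $\mathcal D_1,\mathcal D_2,\mathcal D_3$ such that $|\kappa-K_j|<\delta$ throughout the ball of radius $1/\delta$ about each point of $\mathcal D_j$. Their area fractions $\theta_j$ satisfy*

$$
\sum_j\theta_j>1-\delta,\qquad \Big|\sum_j\theta_jK_j-\bar k\Big|<\delta .\tag{13}
$$

In case I this gives stable structures with at least two wave numbers whenever $\bar k\ne q_2$ and $\delta$ is small, for every detuning with three resonances.

In case II, (13) makes the $\theta_j$ close to the barycentric coordinates of $\bar k$, so all three domains occupy finite fractions of the area. The pattern cannot be an array of parallel walls, because the wave vectors in such an array lie on a line.

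*Proof.* Let $O$ be the set of $U\in X$ with $|U|>1/2$ and winding numbers $N$. Functions on $\partial O$ have $\min|U|=1/2$, so (ii) holds for every $e$.

*Condition (i).* The function $h(x)=\max_j(K_j-\bar k)\cdot x$ is bounded below by a positive multiple of $|x|$, uniformly for $\bar k\in\mathcal I$. Put

$$
\phi_0(x)=\bar k\cdot x+\min_{\nu\in\mathbb Z^D}h(x-L\nu).
$$

The second term is $L$-periodic, and only boundedly many $\nu$ matter in a period cell. So $\phi_0$ is Lipschitz, and it is locally affine with gradient in $Z$ away from a bounded number of lines (points if $D=1$) per cell.

Smooth $\phi_0$ with an even kernel of unit radius and call the result $\phi$. Then $U=e^{i\phi}$ lies in $O$ and has uniformly bounded derivatives. Moreover $WU=0$ outside a set of area $O(L^{D-1})$. Thus (i) holds with $e=CL^{D-1}$.

*Structure of $\mathcal S$.* Call a point $x$ good if, for some $j$, $|\kappa-K_j|<\delta$ throughout the ball of radius $1/\delta$ about $x$. We claim that the fraction of bad points tends to zero as $L\to\infty$, uniformly on $\mathcal S$. Suppose instead that it stays above some $\delta'>0$ along a sequence $U^{(p)}$.

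Since $|k|^2\le C(1+W)$, the mean of $|\nabla U^{(p)}|^2$ is bounded. The multiplier $\chi(k)=W(k)e^{-|k|^2}$ satisfies $\chi^2\le CW$, so the mean of $|\chi U^{(p)}|^2$ is $O(1/L)$. By Chebyshev's inequality there is a bad point, which we move to the origin, for which

$$
\int_{\mathbb R^D}e^{-|y|}|\nabla U^{(p)}|^2dy\le\frac C{\delta'},\qquad
\int_{\mathbb R^D}e^{-|y|}|\chi U^{(p)}|^2dy\le\frac C{\delta'L}.
$$

A subsequence converges weakly in $H^1_{\rm loc}$ and almost everywhere to a function $U$ of modulus one. The operator $\chi$ is convolution with a Schwartz function, so $\chi U=0$. Hence the Fourier transform of $U$ is supported in $Z$. As $U$ is bounded, it is a linear combination of the three waves $e^{iK_j\cdot x}$.

Only one wave can be present. Otherwise, order the wave vectors that occur by their projections on a generic direction. The two extreme ones contribute a nonzero frequency to $|U|^2$ that no other pair can cancel.

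It follows that $\nabla\phi^{(p)}=\operatorname{Im}(U^{(p)*}\nabla U^{(p)})$ converges weakly in $L^2_{\rm loc}$ to a single $K_j$. The functions $\kappa^{(p)}$ are locally equicontinuous, so they converge to $K_j$ locally uniformly. The origin is then good for large $p$, a contradiction.

Let $\mathcal D_j$ be the set of good points of type $j$. The mean of $|\kappa|^2$ is bounded, so the bad points contribute $o(1)$ to the mean of $\kappa$. This gives (13) on $\mathcal S$ for large $L$. Running the argument with $\delta/2$ leaves enough room to pass to a neighborhood of $\mathcal S$, and the Proposition applies. ∎

## VI. Conclusion

We have proved that domain structures of parametrically driven waves can be nonlinearly stable in the coupled Ginzburg-Landau equations. This includes short-wave perturbations, which the phase-diffusion analysis of [1] does not address. It also includes two kinds of structure beyond those established there.

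The first contains all three resonant wave numbers. Its middle domain is held by oscillations of the wave number, with an explicit range (8) of detunings. This locking occurs at almost constant amplitude. It is absent from the long-wave phase equation of [1], and it appears in (9) because all gradient terms of the phase are kept.

The second is a two-dimensional patchwork of three wave vectors, with area fractions set by the winding numbers. Its stability answers the question raised in [1] for anisotropic systems.

The results have limits. The thresholds for $L$, $\Sigma$ and $\epsilon$ are chosen in that order and are not explicit. The theorems therefore do not certify the particular simulations of [1], which have $\epsilon\approx0.6$. The attractors lie arbitrarily close to sets of stationary solutions of (4), but we have not shown that they consist of stationary solutions of (1); a slow drift, for instance, is not excluded. Isotropic layers are not covered. Whether three wave numbers can lock outside the range (8) remains open.
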